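# Full Abstraction for Contextual Refinement of Higher-Order Concurrent Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize contextual refinement for an ML-style language with polymorphism, recursive types, higher-order local state, random sampling and unstructured concurrency. The Foxtrot logic of Li, Aguirre, Tassarotti and Birkedal gives a sound proof method for this language. We define a step-indexed probabilistic simulation that is both sound and *complete*, for open terms of every type, and that does not quantify over contexts. Completeness follows from a minimax argument, which reduces each finite stage of the simulation to finitely many tests that can be written as programs. We prove that Foxtrot's refinement judgment is strictly contained in the simulation. We also settle the distributive law that Li et al. left open: it is false.

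## 1 Introduction

When a program tosses coins in several threads, its behavior depends on which outcomes the scheduler has seen before each decision. Moving a single coin toss can therefore change what a client observes. The usual criterion for replacing one such program by another is *contextual refinement*, which compares them in every client. One would like a proof method that avoids this quantification and still proves every true refinement.

### 1.1 Motivating Example and Prior Work

Li et al. [1] introduced Foxtrot, a separation logic with a refinement judgment for higher-order concurrent probabilistic programs. Their main theorem says that the judgment implies contextual refinement. The converse fails. Let $\mathsf{nondet}\,()$ return a natural number chosen by the scheduler, and consider

$$\mathsf{yes}=\lambda\_.\,\mathsf{true}\qquad\qquad \mathsf{guess}=\mathsf{let}\ B=\mathsf{nondet}\,()\ \mathsf{in}\ \lambda x.\ x<B .$$

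In a bounded number of steps a client can pass only finitely many arguments, so the scheduler can pick $B$ above all of them. Thus $\mathsf{yes}$ refines $\mathsf{guess}$. Foxtrot's judgment must fix $B$ before it quantifies over arguments, and §4.3 proves that it does not relate these programs.

Complete methods are known for languages that lack some of these features, as the table shows. We know of none for their combination.

| | Higher-order | Probability | Concurrency | Local state | Complete |
|---|---|---|---|---|---|
| Bizjak and Birkedal [2] | yes | yes | no | yes | yes |
| Aguirre and Birkedal [3] | yes | yes | nondeterminism only | no | yes |
| Sangiorgi and Vignudelli [4] | yes | yes | no | yes | yes |
| Deng et al. [5, 6] | no | yes | yes | no | finite-state |
| Quémerais et al. [7] | yes | no | yes | first-order | on a fragment |
| Foxtrot [1] | yes | yes | yes | yes | no (§4.3) |
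| **This paper** | yes | yes | yes | yes | **yes** |

### 1.2 Contributions and Key Ideas

We replace the context by an opponent that holds typed *handles* to values and performs one elementary action at a time. Its functions are mere names, and even its references live in the program's heap. As a result, aliasing and type abstraction need no special treatment.

As in Foxtrot, a step on the left is answered by a finite schedule on the right, and an error budget is shared among the outcomes. Two things differ. The right-hand side is a *weighted set* of states, so it can sample early and be matched with the left later. Also, a finite set of opponent actions is fixed *before* the right-hand side answers.

For completeness we must turn a failed simulation into a context, although the right-hand side may reach infinitely many states. We show that each finite stage of the simulation is controlled by finitely many tests that depend only on the left state.

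**Contributions.** We prove:

- a full abstraction theorem, by which contextual refinement, the simulation and a preorder given by finite tests coincide (Theorem 3.2);
- that Foxtrot's judgment is strictly weaker (Proposition 4.3);
- that probabilistic choice does not distribute over nondeterministic choice (Proposition 4.2).

Like [1], we observe may-termination. Our proofs are not mechanized.

**Outline.** After preliminaries (§2), we define the simulation and state the main theorem (§3). We then apply it (§4), prove it (§5), and discuss related and future work (§6, §7).

## 2 Preliminaries

### 2.1 Probability Theory

A *weighting* on a set $S$ is a finitely supported function $\nu:S\to[0,\infty)$. We write $|\nu|$ for its mass, $\nu(g)=\sum_s\nu(s)g(s)$, and $\delta_s$ for a point mass. A *distribution* is a weighting of mass 1.

A *decision process* is a set $S$ with moves $s\to\mu$ from states to distributions. A function $g:S\to[0,1]$ is *excessive* if $g(s)\ge\mu(g)$ for every move $s\to\mu$. For any $g:S\to[0,1]$ put

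$$g_0=g,\qquad g_{n+1}(s)=\max\Big(g(s),\ \sup_{s\to\mu}\mu(g_n)\Big),\qquad \Diamond g=\sup_n g_n .$$

Because supports are finite, $\Diamond g$ is the least excessive function above $g$.

We use the following minimax theorem [8].

**Theorem 2.1.** Let $X$ be a nonempty convex subset of a real vector space, and let $Y\subseteq\mathbb R^d$ be nonempty, compact and convex. If $H:X\times Y\to\mathbb R$ is affine in each argument, then $\inf_X\sup_Y H=\sup_Y\inf_X H$.

### 2.2 The Language

We use the call-by-value language of [1], with the standard typing rules and with explicit term formers for its quantified and recursive types:

$$\tau::=\alpha\mid\mathsf{unit}\mid\mathsf{bool}\mid\mathsf{nat}\mid\mathsf{int}\mid\tau\times\tau\mid\tau+\tau\mid\tau\to\tau\mid\forall\alpha.\tau\mid\exists\alpha.\tau\mid\mu\alpha.\tau\mid\mathsf{ref}\,\tau$$

$$\begin{aligned}e::={}&x\mid \mathit{op}(\bar e)\mid\mathsf{rec}\,f\,x=e\mid e\,e\mid\Lambda\alpha.e\mid e\langle\tau\rangle\mid\mathsf{rand}\,e\mid\mathsf{fork}\,e\mid\mathsf{if}\ e\ \mathsf{then}\ e\ \mathsf{else}\ e\\&\mid(\mathsf{case}\ e\ \mathsf{of}\ \mathsf{inl}\,x\Rightarrow e,\ \mathsf{inr}\,x\Rightarrow e)\mid\mathsf{unpack}\ e\ \mathsf{as}\ (\alpha,x)\ \mathsf{in}\ e\end{aligned}$$

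An operation $\mathit{op}$ is of one of two kinds.

- The *constructors* are literals, pairing, $\mathsf{inl}$, $\mathsf{inr}$, $\mathsf{fold}$ and $\mathsf{pack}$. Applied to values, they form values.
- The *primitives* are projections, $\mathsf{unfold}$, arithmetic, comparisons, equality on base types and references, allocation, load, store, and atomic operations such as $\mathsf{FAA}$ and $\mathsf{CAS}$. Applied to values, a primitive takes one deterministic step or is stuck.

The other values are locations and the *function values*, which are the $\mathsf{rec}$- and $\Lambda$-abstractions. A primitive touches only the cells named by its arguments, or a fresh cell. Primitives also satisfy:

> **Opacity.** Replacing function values by other function values, in the arguments and the heap, neither enables nor disables a primitive step, and it commutes with that step.

For $N\ge0$, $\mathsf{rand}\,N$ samples uniformly from $\{0,\dots,N\}$. We write $\Omega$ for a divergent term. Source terms contain no locations. Type annotations do not affect reduction, and we ignore them when comparing running programs. We omit the presampling tapes of [1], which are a proof device and stay empty during execution.

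### 2.3 Operational Semantics

A configuration consists of a heap and a pool of threads, one of which is the main thread. It is *final* if the main thread is a value. We identify configurations up to renaming of locations and reordering of the other threads. Configurations form a decision process with one move for each thread that can step.

Let $P(\rho)$ be the supremum, over all probabilistic stateful schedulers, of the probability of reaching a final configuration from $\rho$. Then

$$P=\Diamond\mathbf 1_{\rm final}.$$

Indeed, by induction on $n$, no scheduler terminates within $n$ steps with probability above $(\mathbf 1_{\rm final})_n$, and a deterministic scheduler that counts steps attains this bound.

### 2.4 Contextual Refinement

Fix type variables $\Theta=\bar\alpha$, a typing context $\Gamma=\bar x:\bar\tau$, and a type $\tau_0$. A *context* $C$ is a closed well-typed term with a hole of typing $\Theta\mid\Gamma\vdash\tau_0$. We write $e_1\precsim_{\rm ctx}e_2$ if $P(C[e_1])\le P(C[e_2])$ for every context $C$. The initial heap is irrelevant, since source terms contain no locations.

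## 3 Simulation

### 3.1 Interactive Semantics

An *interface* $I$ is a finite list of type variables and typed names. The names are *handles* $x,y$, some of which are marked as *callbacks* $c$; *pending calls* $r$; and *pending requests* $k$. We type terms in $I$ by reading handles as variables.

A *state* $s$ consists of:

- a term under test $e$, with free variables in $\Gamma$, and an interface;
- a map $\eta$ from handles to closed values, and a heap;
- finitely many running threads;
- one suspended evaluation context for each pending request.

Each thread and suspended context carries a *tag*, which is a pending call or $\emptyset$. For each callback $c$, terms may contain a constant $\hat c$. It counts as a function value but has no reduction rule. In the initial state $\langle e\rangle$, everything except $e$ is empty.

An *internal move* $s\xrightarrow{\bullet}\mu$ is a reduction step of a running thread. Forked threads get the tag $\emptyset$.

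The opponent starts threads with *call forms* $q::=x\,x'\mid x\langle\sigma\rangle\mid\Box(\bar\sigma;\bar y)$. The last form runs the term under test. It has type $\tau_0[\bar\sigma/\bar\alpha]$ when $y_i:\tau_i[\bar\sigma/\bar\alpha]$ for all $i$. We write $q[\eta]$ for $q$ with its handles replaced by their values, where $\Box(\bar\sigma;\bar y)[\eta]=e[\eta\bar y/\bar x]$. When $\Theta$ and $\Gamma$ are empty we write just $\Box$.

The table lists the opponent's *actions*. Every name that an action introduces is fresh.

| Action | Legal if | Effect |
|---|---|---|
| $y:=\mathit{op}(\bar x)$ | $\mathit{op}(\bar x):\tau$ | Evaluate $\mathit{op}(\eta\bar x)$ in the heap, unless it is stuck. Bind $y:\tau$ to the result. |
| $x\,?\,b$ | $b$ is a literal of the base type of $x$ | Requires $\eta x=b$. |
| $x\,?\,\mathsf{inl}\,y$ (likewise $\mathsf{inr}$) | $x:\tau+\tau'$ | Requires $\eta x=\mathsf{inl}\,v$. Bind $y:\tau$ to $v$. |
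| $x\,?\,\mathsf{pack}(\beta,y)$ | $x:\exists\alpha.\tau$ | Requires $\eta x=\mathsf{pack}\,v$. Add $\beta$ and bind $y:\tau[\beta/\alpha]$ to $v$. |
| $\mathsf{new}\ c:\tau$ | $\tau$ is a function or universal type | Bind the callback $c:\tau$ to $\hat c$. |
| $r:=q$ (*call*) | $q:\tau$ | Start the thread $q[\eta]$ with tag $r:\tau$. |
| $r\,?\,y$ (*return*) | $r:\tau$ | Requires a running value $v$ tagged $r$. Delete it and $r$. Bind $y:\tau$ to $v$. |
| $c\,?\,(y,k)$ (*request*) | $c:\tau\to\tau'$ | Choose a running thread $K[\hat c\,v]$. Bind $y:\tau$ to $v$. Suspend $K$ as $k:\tau'$. |
| $c\,?\,(\beta,k)$ (*request*) | $c:\forall\alpha.\tau$ | Choose a running thread $K[\hat c\langle\sigma\rangle]$. Add $\beta$. Suspend $K$ as $k:\tau[\beta/\alpha]$. |
| $k:=x$ (*resumption*) | $k$ and $x$ have the same type | Resume the context $K$ named $k$ as $K[\eta x]$. Delete $k$. |

The second to fourth rows are called *observations*. Suspension and resumption keep the thread's tag.

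Actions contain names, literals and types, but no code. An action $a$ records the types of its new names, so it determines the next interface $I\cdot a$. We write $s\xrightarrow{a}s'$ and regard this as a move to $\delta_{s'}$. Each state has finitely many internal moves, and finitely many $a$-moves for each $a$.

### 3.2 The Simulation Relation

Weightings are always taken over states with a common interface. Let $\overset{\bullet}{\Longrightarrow}$ be the least preorder such that, for all $w\ge0$,

$$\nu+w\delta_s\overset{\bullet}{\Longrightarrow}\nu+w\mu\quad\text{if }s\xrightarrow{\bullet}\mu,\qquad\qquad\nu+w\delta_s\overset{\bullet}{\Longrightarrow}\nu .$$

For an action $a$, write $\nu\overset{a}{\Longrightarrow}\nu'$ if there are finitely many moves $s_i\xrightarrow{a}s_i'$ and weights $w_i\ge0$ with

$$\nu\overset{\bullet}{\Longrightarrow}\sum_i w_i\delta_{s_i}\qquad\text{and}\qquad\sum_i w_i\delta_{s_i'}\overset{\bullet}{\Longrightarrow}\nu'.$$

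**Definition 3.1.** Let $A$ be a finite set of actions, let $\varepsilon\ge0$, and let $\nu$ be a weighting over the interface of $s$. By recursion on $n$, the relation $s\preceq^{\varepsilon}_{A,n}\nu$ holds if:

1. $|\nu|+\varepsilon\ge1$; and
2. if $n>0$, then for every move $s\xrightarrow{a}\sum_ip_i\delta_{s_i}$ with $a\in A\cup\{\bullet\}$, the $s_i$ distinct and all $p_i>0$, there are weightings $\nu_i$ and errors $\varepsilon_i\ge0$ such that

$$\nu\overset{a}{\Longrightarrow}\sum_ip_i\nu_i,\qquad\sum_ip_i\varepsilon_i\le\varepsilon,\qquad s_i\preceq^{\varepsilon_i}_{A,n-1}\nu_i\ \text{ for all }i .$$

We write $e_1\preceq e_2$ if $\langle e_1\rangle\preceq^\varepsilon_{A,n}\delta_{\langle e_2\rangle}$ for all finite $A$, all $n$ and all $\varepsilon>0$.

The relation is preserved when $n$ decreases or $\varepsilon$ increases.

### 3.3 Tests and the Main Theorem

The *tests* over an interface $I$ are the finite terms

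$$T::=0\mid1\mid a.T\mid T\vee T\mid\textstyle\sum_ip_iT_i .$$

In $a.T$, the action $a$ is legal in $I$ and $T$ is a test over $I\cdot a$. The sums are rational convex combinations.

On states, $\Diamond$ and "excessive" refer to internal moves only. Let $\langle a\rangle g\,(s)=\max\{g(s'):s\xrightarrow{a}s'\}$, with $\max\emptyset=0$. The value of a test is given by $[\![0]\!]=0$, $[\![1]\!]=1$, and

$$[\![a.T]\!]=\Diamond\langle a\rangle[\![T]\!],\qquad[\![T\vee T']\!]=\Diamond\max([\![T]\!],[\![T']\!]),\qquad[\![\textstyle\sum_i p_iT_i]\!]=\sum_i p_i[\![T_i]\!].$$

Every $[\![T]\!]$ is excessive.

**Theorem 3.2 (Full Abstraction).** For all $\Theta,\Gamma,\tau_0$ and all source terms $e_1,e_2$ with free variables in $\Gamma$, the following are equivalent:

1. $e_1\precsim_{\rm ctx}e_2$;
2. $[\![T]\!]\langle e_1\rangle\le[\![T]\!]\langle e_2\rangle$ for every test $T$ over the empty interface;
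3. $e_1\preceq e_2$.

The proof is in §5. The theorem shows that $\preceq$ is a precongruence. With the soundness theorem of [1], it also shows that $\preceq$ contains Foxtrot's judgment, so the two methods can be combined within one argument.

## 4 Case Studies

We use three definitions from [1].

- $\mathsf{nondet}\,()$ allocates a counter, forks a thread that increments it forever, and reads it.
- $e\ \mathsf{or}\ e'$ is $\mathsf{if}\ \mathsf{nondet}\,()=0\ \mathsf{then}\ e\ \mathsf{else}\ e'$.
- $e\oplus_pe'$ is $\mathsf{if}\ \mathsf{rand}\,N<M\ \mathsf{then}\ e\ \mathsf{else}\ e'$, where $p=M/(N+1)$.

### 4.1 Early and Late Sampling

Our first example shows how weightings do the work of presampling tapes. Define a function that answers at most once:

$$\mathsf{once}(z)=\mathsf{let}\ t=\mathsf{ref}\,0\ \mathsf{in}\ \lambda\_.\ \mathsf{if}\ \mathsf{FAA}\ t\ 1=0\ \mathsf{then}\ z\ \mathsf{else}\ \Omega .$$

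Here $z$ is replaced textually. Put $\mathsf{late}=\mathsf{once}(\mathsf{rand}\,1)$ and $\mathsf{early}=\mathsf{let}\ b=\mathsf{rand}\,1\ \mathsf{in}\ \mathsf{once}(b)$.

**Proposition 4.1.** At type $\mathsf{unit}\to\mathsf{nat}$, $\mathsf{late}$ refines $\mathsf{early}$, but not conversely.

*Proof.* In a run from $\langle\mathsf{late}\rangle$, mark each occurrence of $\mathsf{rand}\,1$ with the $\Box$-call that produced it. The private counter $t$ ensures that each mark is evaluated at most once.

Suppose the run has reached $s$. Consider the assignments $\gamma$ of bits to marks that agree with the outcomes seen so far. Let $s_\gamma$ be the state for $\mathsf{early}$ obtained by replacing each marked occurrence by its bit. Let $\nu$ be the average of the $\delta_{s_\gamma}$. We show $s\preceq^0_{A,n}\nu$ by induction on $n$.

- A $\Box$-call is answered by the same call, followed by sampling and substituting $b$.
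- When $s$ evaluates a mark, split $\nu=\frac12\nu_0+\frac12\nu_1$ according to that mark's bit, and take no step.
- Every other move is available in each $s_\gamma$, by opacity.

For the converse, let $T_i=(r':=f\,z).(r'\,?\,y).(y\,?\,i).1$ and consider the test

$$(r:=\Box).(r\,?\,f).(z:=()).(T_0\vee T_1).$$

On $\mathsf{early}$ the bit is known at the disjunction, so the value is 1. On $\mathsf{late}$ no thread is running at the disjunction and each $T_i$ has value $\frac12$, so the value is $\frac12$. ∎

### 4.2 The Distributive Law

In their appendix on the algebraic theory, Li et al. prove

$$(e_1\oplus_pe_2)\ \mathsf{or}\ (e_1\oplus_pe_3)\ \precsim_{\rm ctx}\ e_1\oplus_p(e_2\ \mathsf{or}\ e_3).$$

They leave the converse open, and suggest that it needs a tool such as prophecy variables. The law holds in the sequential language of [3]. With concurrency it fails, by a pattern familiar from probabilistic testing [9].

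**Proposition 4.2.** Let $p\in(0,1)$ be rational, $L=0\oplus_p(1\ \mathsf{or}\ 2)$ and $R=(0\oplus_p1)\ \mathsf{or}\ (0\oplus_p2)$. Then $L$ does not contextually refine $R$.

*Proof.* Let $T_i=(r\,?\,y).(y\,?\,i).1$ and

$$T=(r:=\Box).\big(T_0\vee(\tfrac12T_1+\tfrac12T_2)\big).$$

Put $g=\max([\![T_0]\!],\frac12[\![T_1]\!]+\frac12[\![T_2]\!])$.

For $L$, make the call and toss the coin. Either $T_0$ now has value 1, or both $T_1$ and $T_2$ do. Hence $[\![T]\!]\langle L\rangle=1$.

For $R$, the states after the call fall into four classes.

| Class | Upper bound on $g$ | $G$ |
|---|---|---|
| counter not yet read | $\max(p,1-p)$ | $\max(1-p,\frac{1+p}2)$ |
| counter read, coin not tossed | $\max(p,\frac{1-p}2)$ | $\frac{1+p}2$ |
| coin selected $0$ | $1$ | $1$ |
| coin selected $1$ or $2$ | $\frac12$ | $\frac12$ |

The function $G$ dominates $g$. It is excessive because $p\cdot1+(1-p)\cdot\frac12=\frac{1+p}2$. Therefore $[\![T]\!]\langle R\rangle\le\max(1-p,\frac{1+p}2)<1$, and Theorem 3.2 applies. ∎

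So no sound extension of Foxtrot can prove the missing direction.

### 4.3 A Refinement Outside Foxtrot's Judgment

We need four facts about Foxtrot [1]. Here $j\mapsto_{\rm sp}e'$ asserts that thread $j$ on the right is $e'$.

- **(F1)** The judgment $\vDash e\precsim e':\tau$ means that, for all $j$ and $K$,
$$\{j\mapsto_{\rm sp}K[e']\}\ e\ \{v.\ \exists v'.\ j\mapsto_{\rm sp}K[v']*\mathcal V_\tau(v,v')\}$$
([1, §3.1]). The interpretation $\mathcal V$ is the standard one [10]. It is equality of literals at $\mathsf{nat}$ and $\mathsf{bool}$. From $\mathcal V_{\sigma\to\tau}(f,f')$ and $\mathcal V_\sigma(w,w')$ one obtains $\vDash f\,w\precsim f'\,w':\tau$.
- **(F2)** The logic has a bind rule and rules for pure steps on both sides. It can run $\mathsf{nondet}\,()$ on the right to any chosen number ([1, §3.2 and Appendix A]).
- **(F3)** The weakest precondition of a non-value depends on that term only through its one-step reduction. This is immediate from its definition in [1, §5.2].
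- **(F4)** Suppose $\{0\mapsto_{\rm sp}e'\}\ e\ \{v.\ \exists v'.\ 0\mapsto_{\rm sp}v'*\varphi(v,v')\}$ is derivable for a meta-level relation $\varphi$, and $e$ deterministically returns $v$. Then $e'$ can return some $v'$ with $\varphi(v,v')$. This is the coupling lemma of [1, §5.3] with errors $0$ and $\frac12$.

**Proposition 4.3.** At type $\mathsf{nat}\to\mathsf{bool}$ we have $\mathsf{yes}\preceq\mathsf{guess}$, but $\vDash\mathsf{yes}\precsim\mathsf{guess}$ is not derivable in Foxtrot.

*Proof.* Write $w_B=\lambda x.\,x<B$.

*The simulation.* Fix $A$ and $n$. Finitely many states are reachable from $\langle\mathsf{yes}\rangle$ in at most $n$ moves labelled in $A\cup\{\bullet\}$. Choose $B$ above every integer occurring in them.

We match each such state, with error 0, to the state in which $\mathsf{yes}$ is replaced by $w_B$. We ignore the threads and cells that $\mathsf{nondet}$ leaves behind. A $\Box$-call is answered by the same call, followed by running $\mathsf{nondet}$ to $B$. By opacity, every other action is answered by itself.

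The only internal step on the left is $\mathsf{yes}\ v\to\mathsf{true}$. On the right, $w_B\,v$ steps to $v<B$. The right state is represented in a run of a closed well-typed program (Remark 5.5), so this comparison is not stuck. Hence $v$ is an integer, and the comparison gives $\mathsf{true}$ by the choice of $B$.

*Underivability.* Assume that the judgment is derivable. For an arbitrary value $f'$, define $b(f')=B$ if $f'$ is syntactically $w_B$, and $b(f')=0$ otherwise. Consider

$$e=(\lambda z.z)(\mathsf{yes}\ 0),\qquad K=\mathsf{let}\ f=[\cdot]\ \mathsf{in}\ \mathsf{let}\ x=\mathsf{nondet}\,()\ \mathsf{in}\ (f,(x,f\,x)).$$

Start from $0\mapsto_{\rm sp}K[\mathsf{guess}]$. The bind rule and (F1) give a value $f'$ with $0\mapsto_{\rm sp}K[f']$ and $\mathcal V_{\mathsf{nat}\to\mathsf{bool}}(\mathsf{yes},f')$. By (F2), run the right side to $(f',(b,f'\,b))$, where $b=b(f')$.

The function clause now gives a weakest precondition for $\mathsf{yes}\ b$. Its postcondition says that, if the left result is $v$, the right thread is $(f',(b,v))$. The terms $\mathsf{yes}\ b$ and $\mathsf{yes}\ 0$ have the same reduction, so by (F3) this is also a weakest precondition for $\mathsf{yes}\ 0$. A final pure step on the left gives the triple of (F4) for $e$ and $K[\mathsf{guess}]$, with

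$$\varphi(v,v')\iff\exists f'.\ v'=(f',(b(f'),v)).$$

Since $e$ returns $\mathsf{true}$, the program $K[\mathsf{guess}]$ can return a value $(f',(b(f'),\mathsf{true}))$. But in each of its runs $f'$ is some $w_B$, and $w_B\,B$ returns $\mathsf{false}$. This is a contradiction. ∎

The proposition concerns the judgment for this pair. It makes no claim about chains of judgments through auxiliary programs.

## 5 Soundness and Completeness

We begin with a fact about weak transitions.

**Lemma 5.1.** Each relation $\overset{a}{\Longrightarrow}$ is closed under sums and nonnegative multiples. For every $[0,1]$-valued $g$ and every action $a$,

$$\sup_{\nu\overset{\bullet}{\Rightarrow}\nu'}\nu'(g)=\nu(\Diamond g),\qquad\sup_{\nu\overset{a}{\Rightarrow}\nu'}\nu'(g)=\nu(\Diamond\langle a\rangle\Diamond g).$$

*Proof.* Closure is immediate from the definitions. Neither generating rule of $\overset{\bullet}{\Longrightarrow}$ increases $\nu(\Diamond g)$, which gives $\le$ in the first equation. Induction on $n$, treating each state in the support separately, shows that the supremum is at least $\nu(g_n)$. This gives $\ge$.

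For the second equation, apply the first one before and after the action. At the action itself, drop the states where $a$ is disabled and choose a best successor for each of the others. ∎

### 5.1 Contexts as Controllers

We now run a context against the interactive semantics. *Controller terms* are source terms extended with $\Box(\bar\sigma;\bar y)$. They are evaluated in the usual order, but with handles as the only values. Thus each is either a handle or decomposes uniquely into an evaluation context $E$ and one of the redexes in the table below.

A *controller* $\kappa$ over an interface $I$ consists of:

- finitely many running controller terms;
- a suspended evaluation context for each pending call;
- for each callback $c$, a *code*, which is an abstraction whose free variables are handles older than $c$.

Running terms and suspended contexts are tagged with $\mathsf{main}$, $\emptyset$, or a pending request. Everything is well typed in $I$. In particular, a piece tagged $k$ has the type of $k$, the hole of the context named $r$ has the type of $r$, and the code of $c$ has the type of $c$.

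A controller is *final* if it has a running handle tagged $\mathsf{main}$. The initial controller $\kappa_C$ runs $C[\Box(\bar\alpha;\bar x)]$ with tag $\mathsf{main}$. The moves are as follows.

| From | Label | To |
|---|---|---|
| $E[\mathit{op}(\bar x)]$ | $y:=\mathit{op}(\bar x)$ | $E[y]$ |
| $E[w]$, with $w$ an abstraction | $\mathsf{new}\ c$ | $E[c]$, and $c$ gets code $w$ |
| $E[q]$, with $q$ a call form | $r:=q$ | $E$ is suspended as $r$ |
| $E$ suspended as $r$ | $r\,?\,y$ | $E[y]$ |
| $c$ has code $\mathsf{rec}\,f\,z=u$ | $c\,?\,(y,k)$ | new term $u[c/f,y/z]$ tagged $k$ |
| $c$ has code $\Lambda\alpha.u$ | $c\,?\,(\beta,k)$ | new term $u[\beta/\alpha]$ tagged $k$ |
| running handle $x$ tagged $k$ | $k:=x$ | the term is deleted |
| $\mathsf{if}$, $\mathsf{case}$ or $\mathsf{unpack}$ on $x$, in $E$ | a matching observation of $x$ | that branch in $E$, with the fresh names substituted |
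| $E[\mathsf{rand}\,x]$ | $x\,?\,N$, with $N\ge0$ | $E[j]$, with $j$ uniform in $\{0,\dots,N\}$ |
| $E[\mathsf{fork}\,u]$ | $\bullet$ | $E[()]$, and a new term $u$ tagged $\emptyset$ |

By weakening and substitution, these moves preserve typing, and every label is legal.

Pairs $\kappa\parallel s$ with a common interface form a decision process. In a move, either one side moves internally or both sides perform the same action. A pair is final if its controller is. Let $W=\Diamond\mathbf 1_{\rm final}$ in this process.

**Lemma 5.2 (Linking).** $W(\kappa_C\parallel\langle e\rangle)=P(C[e])$.

*Proof.* We map each reachable pair to an ordinary configuration.

*The translation.* Define $\hat c^{\,\natural}$ by induction on the age of $c$. Take the code of $c$, replace each $\Box(\bar\sigma;\bar y)$ by $e[\bar y/\bar x]$, and replace each free handle $y$ by $(\eta y)^\natural$. This is well founded: such a $y$ is older than $c$, and $\eta y$ mentions no callback younger than $y$. The same replacements define $(-)^\natural$ on controller terms, program terms and the heap. Evaluation contexts on either side become evaluation contexts.

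The pieces of a reachable pair are partitioned into *stacks*. A stack has a running piece on top. The tag of each piece names the suspended context below it, which belongs to the other side, and the bottom tag is $\mathsf{main}$ or $\emptyset$. Calls and requests push a piece, returns and resumptions pop one, and forks start a new stack.

Translating a stack and plugging its pieces together gives a thread. These threads, with the translated heap, form the configuration $\mathrm{link}(\kappa\parallel s)$. The initial pair links to $C[e]$.

*The inequality $W\le P\circ\mathrm{link}$.* Call a move *silent* if it is a constructor action, $\mathsf{new}$, a call, a return or a resumption. By the definition of $(-)^\natural$, silent moves leave the linked configuration unchanged.

Every other move is exactly one reduction step of the linked thread, with the same distribution. For primitives and internal program moves this follows from opacity. A request is the $\beta$-step of $\hat c^{\,\natural}$. The cases of $\mathsf{if}$, $\mathsf{case}$, $\mathsf{unpack}$, $\mathsf{rand}$ and $\mathsf{fork}$ can be read off the table. So $P\circ\mathrm{link}$ is excessive. It equals 1 on final pairs, and the inequality follows.

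*The inequality $P\circ\mathrm{link}\le W$.* Fix a stack and apply silent moves to it for as long as possible. We claim that this stops.

After a call no silent move is possible, unless it is a $\Box$-call that produced a value. In that case count the call and the ensuing return as one move. Apart from a possible last call, each move then either shortens the stack, or keeps its length and replaces a non-variable subterm of its running controller term by a handle. This proves the claim.

At the end, one of two cases holds.

1. The stack is a single value or handle. The linked thread is then a value.
2. The running piece is a program thread that is not a value, or a controller term at a primitive, $\mathsf{if}$, $\mathsf{case}$, $\mathsf{unpack}$, $\mathsf{rand}$ or $\mathsf{fork}$. The linked thread is then not a value, and its redex is the translation of this piece's redex.

In case 2, if the linked thread can step, the corresponding move of the pair is enabled. For controller redexes and ordinary program redexes this follows from opacity and the controller's typing. If the redex applies $\hat c$, the linked step shows that the code of $c$ is the matching kind of abstraction, so the request is legal.

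Thus every step of the linked configuration is reproduced after finitely many silent moves. If the linked configuration is final, its main stack ends in case 1, so silent moves reach a final pair. Induction on $n$ now gives $(\mathbf 1_{\rm final})_n\circ\mathrm{link}\le W$. ∎

### 5.2 Soundness

Let $W_{A,n}$ be the optimal probability of reaching a final pair within $n$ moves labelled in $A\cup\{\bullet\}$. Since all supports are finite, $W=\sup_{A,n}W_{A,n}$ over finite $A$.

**Lemma 5.3.** If $s\preceq^\varepsilon_{A,n}\nu$, then every controller $\kappa$ over the interface of $s$ satisfies

$$W_{A,n}(\kappa\parallel s)\le\nu(W_\kappa)+\varepsilon,\qquad\text{where }W_\kappa=W(\kappa\parallel-).$$

*Proof.* Each $W_\kappa$ is excessive on states. We use induction on $n$. If $\kappa$ is final, the claim is clause 1 of Definition 3.1. If $\kappa$ is not final and $n=0$, the left side is 0. Otherwise we bound the value of each possible first move.

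- *The state moves internally to $\sum p_i\delta_{s_i}$.* Take $\nu_i$ and $\varepsilon_i$ from clause 2. By induction the value is at most $\sum p_i(\nu_i(W_\kappa)+\varepsilon_i)$. By Lemma 5.1 this is at most $\nu(W_\kappa)+\varepsilon$.
- *The controller moves internally to $\kappa'$.* Since $s\preceq^\varepsilon_{A,n-1}\nu$, the value is at most $\nu(W_{\kappa'})+\varepsilon$, and $W_{\kappa'}\le W_\kappa$.
- *Both perform $a\in A$.* Say that $s$ moves to $s'$ and $\kappa$ moves to a distribution $\mu$. The function $g=\sum_{\kappa'}\mu(\kappa')W_{\kappa'}$ is excessive, and $\langle a\rangle g\le W_\kappa$. Clause 2 gives $\nu\overset{a}{\Longrightarrow}\nu'$ with $s'\preceq^\varepsilon_{A,n-1}\nu'$. By induction and Lemma 5.1, the value is at most
$$\nu'(g)+\varepsilon\le\nu(\Diamond\langle a\rangle g)+\varepsilon\le\nu(W_\kappa)+\varepsilon.\qquad∎$$

### 5.3 Definability of Tests

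We compile a test $T$ to a term $\lceil T\rceil$ of type $\mathsf{unit}$. A handle becomes a variable of the same type. A pending name of type $\tau$ becomes a cell of type $\mathsf{ref}(\mathsf{unit}+\tau)$. Each callback $c$ gets a *mailbox* $m_c$, which is a cell of the same kind. Its messages have type $\tau\times\mathsf{ref}(\mathsf{unit}+\tau')$ if $c:\tau\to\tau'$, and type $\exists\alpha.\,\mathsf{ref}(\mathsf{unit}+\tau)$ if $c:\forall\alpha.\tau$.

```
empty   = ref (inl ())
put k e = k := inr e
get k   = case !k of inl _ ⇒ Ω, inr z ⇒ z

stub_c  = λz. let k = empty in put m_c (z,k); get k         (function type)
stub_c  = Λα. let k = empty in put m_c (pack(α,k)); get k   (universal type)

⌈0⌉                   = Ω
⌈1⌉                   = ()
⌈T ∨ T'⌉              = let d = ref false in fork (d := true);
                        if !d then ⌈T⌉ else ⌈T'⌉
⌈Σ p_i T_i⌉           = one rand over a common denominator, selecting ⌈T_i⌉
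⌈(y := op(x̄)).T⌉      = let y = op(x̄) in ⌈T⌉
⌈(x ? b).T⌉           = if x = b then ⌈T⌉ else Ω
⌈(x ? inl y).T⌉       = case x of inl y ⇒ ⌈T⌉, inr _ ⇒ Ω    (likewise inr)
⌈(x ? pack(β,y)).T⌉   = unpack x as (β,y) in ⌈T⌉
⌈(new c).T⌉           = let m_c = empty in let c = stub_c in ⌈T⌉
⌈(r := q).T⌉          = let r = empty in fork (put r q); ⌈T⌉
⌈(r ? y).T⌉           = let y = get r in ⌈T⌉
⌈(c ? (y,k)).T⌉       = let (y,k) = get m_c in m_c := inl (); ⌈T⌉
⌈(c ? (β,k)).T⌉       = unpack (get m_c) as (β,k) in m_c := inl (); ⌈T⌉
⌈(k := x).T⌉          = put k x; ⌈T⌉
```

Here `empty`, `put` and `get` are macros, and $\Box(\bar\sigma;\bar y)$ is compiled as $\mathit{hole}\,\langle\bar\sigma\rangle\,\bar y\,()$. For a test over the empty interface, put

$$C_T=\mathsf{let}\ \mathit{hole}=\Lambda\bar\alpha.\lambda\bar x.\lambda\_.[\cdot]\ \mathsf{in}\ \lceil T\rceil .$$

Legality of the actions makes $C_T$ well typed. The rest of a test always lies in the scope of the $\mathsf{unpack}$ that binds a new type variable.

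**Lemma 5.4 (Definability).** $P(C_T[e])=[\![T]\!]\langle e\rangle$.

*Proof.* Write $t^*$ for $t$ with each $\hat c$ replaced by its stub. The cells $r$, $k$, $m_c$ and $d$ are *auxiliary*. Code from $e$ can reach them only by running a stub.

A step of a non-main thread is *auxiliary* if it belongs to a wrapper $\mathsf{put}\ r\ [\cdot]$, a call of a stub, the unfolding of $\mathit{hole}$, or $d:=\mathsf{true}$. All other steps of non-main threads are *program steps*.

*Lower bound.* A configuration is *clean* for $(s,T)$ if the following hold.

- The main thread runs $\lceil T\rceil$, with handles instantiated by $\eta^*$ and other names by their cells.
- The heap is the translated heap of $s$, plus auxiliary cells. All mailboxes and all cells of pending names are empty.
- Each running thread $t$ appears as $t^*$, and each context $K$ suspended as $k$ appears as $K^*[\mathsf{get}\ k]$. Pieces tagged $r$ are wrapped in $\mathsf{put}\ r\ [\cdot]$.

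Leftover auxiliary threads are allowed. Let $Q_T(s)$ be the infimum of $P$ over the configurations clean for $(s,T)$.

An internal move of $s$ is a program step between clean configurations, so $Q_T$ is excessive. If $s\xrightarrow{a}s'$, a finite deterministic schedule leads from any configuration clean for $(s,a.T)$ to one clean for $(s',T)$:

- for a return, run the wrapper and then the main thread;
- for a request, run the stub up to its $\mathsf{get}$, and then the main thread;
- for a resumption, run the main thread and then that $\mathsf{get}$;
- for a $\Box$-call, run the main thread and then unfold $\mathit{hole}$;
- in all other cases, run only the main thread.

Hence $Q_{a.T}\ge\langle a\rangle Q_T$. The scheduler can select either branch of a disjunction, so $Q_{T\vee T'}\ge\max(Q_T,Q_{T'})$. Also $Q_{\sum p_iT_i}\ge\sum p_iQ_{T_i}$ and $Q_1=1$. Induction on $T$ gives $Q_T\ge[\![T]\!]$. Finally, $C_T[e]$ steps to a configuration clean for $(\langle e\rangle,T)$.

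*Upper bound.* We annotate an arbitrary execution with a ghost pair $(s,T')$, initially $(\langle e\rangle,T)$. At a program step, $s$ makes the same internal move.

Each clause of the compilation, other than those for $0$ and $1$, has one *commit step* of the main thread.

| Clause | Commit step |
|---|---|
| primitive | the primitive step |
| constructor or $\mathsf{new}$ | the binding of the handle |
| observation | the branching or unpacking step |
| call | the fork |
| return, request or disjunction | the load |
| resumption | the store |
| sum | the sampling step |

At a commit step the ghost pair performs the action or selects the branch. If an observation fails, or the load in a $\mathsf{get}$ finds an empty cell, then $T'$ becomes $0$. The main thread then diverges, and we freeze the ghost pair. No other step changes it.

Call a thread *dead* if it has loaded an empty cell in a $\mathsf{get}$. Until the ghost pair is frozen, the following invariant holds.

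1. The non-auxiliary heap and the main thread's handle variables are the translations of those of $s$.
2. The counterpart of a running thread $t$ of $s$ is, up to its wrapper, in one of four conditions.
   - It equals $t^*$.
   - It is *behind*: it is unfolding $\mathit{hole}$, or finishing a stub whose cell has been filled, and these auxiliary steps lead to $t^*$.
   - It is *ahead*: either $t$ is a value and the wrapper has stored it, or $t$ is at a request and has entered the stub, whose cell is empty or not yet allocated.
   - It is dead.
3. The counterpart of a suspended context is dead, or is inside its stub after posting the message. In both cases its cell is empty.
4. A full cell of a pending call $r$ holds $v^*$, where the thread of $s$ tagged $r$ is the value $v$.
5. Except between the main thread's loading and clearing of it, a full mailbox holds the message of a thread that in $s$ is still running at that request.

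Only a counterpart equal to $t^*$ can take a program step. By opacity and item 1, that step is an internal move of $s$. Auxiliary steps take a counterpart from behind to equal, from equal to ahead, or from inside a stub to dead, or they leave its condition unchanged. A wrapper's store establishes item 4, and a stub's post establishes item 5.

Each message is posted once, and the main thread clears a mailbox before loading it again. So no message is consumed twice. A message may be overwritten, and is then never consumed. A request cell is filled only by its resumption, which leaves the counterpart behind or dead.

Items 1, 4 and 5 show that every successful commit of an action is a move of $s$. A committed request turns an ahead or dead thread into the situation of item 3. Thus the invariant is preserved.

Now consider the number $[\![T']\!](s)$. Program steps do not increase its expectation, because $[\![T']\!]$ is excessive. Commit steps do not increase its expectation, by the definition of test values. All other steps leave it unchanged. It equals 1 when the main thread is a value, since then $T'=1$. It therefore bounds the termination probability under every scheduler. ∎

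**Remark 5.5.** If $s$ is reached from $\langle e\rangle$ by a run with actions $a_1,\dots,a_m$, take $T=a_1.\cdots.a_m.1$. The schedules in the lower bound show that $C_T[e]$ reaches a configuration clean for $(s,1)$. If $e$ is well typed, type safety then shows that no thread of $s$ is stuck at a primitive.

### 5.4 Completeness

The next lemma is the main step. Its set of tests does not depend on $\nu$, so it needs no finiteness assumption on the states that $\nu$ can reach.

**Lemma 5.6 (Finitely Many Tests Suffice).** For every state $s$, finite $A$, number $n$ and $\theta>0$, there is a finite set $\Phi$ of tests over the interface of $s$, containing $0$, with the following property. For all $\nu$ over that interface and all $\varepsilon\ge0$,

$$\Big(\forall T\in\Phi.\ \ [\![T]\!](s)\le\nu([\![T]\!])+\varepsilon\Big)\quad\Longrightarrow\quad s\preceq^{\varepsilon+\theta}_{A,n}\nu .$$

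*Proof.* We use induction on $n$. Always put $0$ and $1$ in $\Phi$. The test $1$ gives clause 1 of Definition 3.1, which settles $n=0$.

For $n>0$, the state $s$ has finitely many moves labelled in $A\cup\{\bullet\}$. It suffices to add finitely many tests for each one. Fix a move $s\xrightarrow{a}\sum_{i=1}^mp_i\delta_{s_i}$. If $a$ is an action, then $m=1$.

*The tests.* Let $\Phi_i$ be the set that the induction hypothesis gives for $s_i$, $n-1$ and $\theta/3$. Let $Y$ be the compact convex set of tuples $\xi=(\xi_1,\dots,\xi_m)$, where $\xi_i$ is a distribution on $\Phi_i$. Put

$$g_i^\xi=\sum_{T\in\Phi_i}\xi_i(T)\,[\![T]\!].$$

Choose an integer $N$ with $|\Phi_i|/N\le\theta/3$ for all $i$. Let $Y_0\subseteq Y$ be the finite set of tuples whose entries are multiples of $1/N$. For $\xi\in Y_0$, the sum $T_i^\xi=\sum_T\xi_i(T)\,T$ is a test with value $g_i^\xi$. For each $\xi\in Y_0$, add to $\Phi$ the test

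$$T^\xi=\begin{cases}T_1^\xi\vee\dots\vee T_m^\xi&\text{if }a=\bullet,\\ a.T_1^\xi&\text{otherwise.}\end{cases}$$

In both cases the definition of test values and Lemma 5.1 give

$$\sum_ip_i\,g_i^\xi(s_i)\le[\![T^\xi]\!](s),\qquad\qquad\sup_{\nu\overset{a}{\Rightarrow}\nu'}\nu'\big(\max_ig_i^\xi\big)=\nu([\![T^\xi]\!]).\tag{1}$$

*The game.* Suppose that $\nu$ and $\varepsilon$ satisfy the hypothesis. Let $X$ be the set of tuples $\vec\nu=(\nu_1,\dots,\nu_m)$ of weightings with $\nu\overset{a}{\Longrightarrow}\sum_ip_i\nu_i$. It contains the zero tuple, and it is convex by Lemma 5.1. Define

$$H(\vec\nu,\xi)=\sum_ip_i\big(g_i^\xi(s_i)-\nu_i(g_i^\xi)\big),$$

which is affine in each argument.

First let $\xi\in Y_0$. Given $\nu\overset{a}{\Longrightarrow}\nu'$, assign each state in the support of $\nu'$ to an index $i$ that maximizes $g_i^\xi$ at that state. Let $\nu_i$ be the part of $\nu'$ assigned to $i$, divided by $p_i$. Then $\vec\nu\in X$ and $\sum_ip_i\nu_i(g_i^\xi)=\nu'(\max_ig_i^\xi)$. By (1) and the hypothesis,

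$$\inf_XH(\cdot,\xi)\le[\![T^\xi]\!](s)-\nu([\![T^\xi]\!])\le\varepsilon .$$

Now let $\xi\in Y$ be arbitrary. Round each entry down to a multiple of $1/N$, and give the remaining weight to the test $0$. The result $\xi'\in Y_0$ satisfies

$$g_i^{\xi'}\le g_i^\xi\le g_i^{\xi'}+\theta/3 .$$

Use the upper bound at $s_i$ and the lower bound under $\nu_i$. This gives $H(\vec\nu,\xi)\le H(\vec\nu,\xi')+\theta/3$, whatever the masses of the $\nu_i$. Hence $\sup_Y\inf_XH\le\varepsilon+\theta/3$.

*The answer to the move.* By Theorem 2.1, a single $\vec\nu\in X$ satisfies $\sup_YH(\vec\nu,\cdot)\le\varepsilon+2\theta/3$. Put

$$\varepsilon_i=\max_{T\in\Phi_i}\big([\![T]\!](s_i)-\nu_i([\![T]\!])\big).$$

Then $\varepsilon_i\ge0$, because $0\in\Phi_i$. The components of $\xi$ vary independently, so $\sup_YH(\vec\nu,\cdot)=\sum_ip_i\varepsilon_i$. The choice of $\Phi_i$ gives $s_i\preceq^{\varepsilon_i+\theta/3}_{A,n-1}\nu_i$. Finally,

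$$\sum_ip_i(\varepsilon_i+\theta/3)\le\varepsilon+\theta,$$

which establishes clause 2 for this move. ∎

*Proof of Theorem 3.2.* For $1\Rightarrow2$, apply Lemma 5.4 to the context $C_T$.

For $2\Rightarrow3$, apply Lemma 5.6 with $s=\langle e_1\rangle$, $\nu=\delta_{\langle e_2\rangle}$, $\varepsilon=0$ and arbitrary $\theta>0$.

For $3\Rightarrow1$, fix a context $C$. Lemma 5.3 gives

$$W_{A,n}(\kappa_C\parallel\langle e_1\rangle)\le W(\kappa_C\parallel\langle e_2\rangle)+\varepsilon$$

for all finite $A$, all $n$ and all $\varepsilon>0$. Take the supremum over $A$ and $n$, let $\varepsilon\to0$, and apply Lemma 5.2 to both sides. ∎

## 6 Related Work

**Contextual refinement of higher-order programs.** The closest work is Foxtrot [1], whose language and notion of refinement we use. The way we divide an error among outcomes comes from Eris [11], Approxis [12] and Foxtrot. The logical relations of [2, 3] are complete for sequential languages through closure under evaluation contexts. The environmental bisimulations of [4] are complete through arguments built from arbitrary contexts. Our simulation uses neither closure.

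Recent completeness results for Iris-based logics concern other properties. Zhang et al. [13] treat linearizability. Li et al. [14] report a completeness proof for Eris on closed programs.

Representing the context's functions by names is the idea of operational game semantics, developed for general references by Laird [15] and for polymorphic references by Jaber and Tzevelekos [16]. Quémerais et al. [7] treat concurrency with first-order store. Our linking and definability lemmas follow the pattern of this line of work, which has no probabilistic choice. Holes that carry substitutions go back to Mason and Talcott [17].

**Probabilistic simulation and testing.** Simulations from states to distributions are due to Segala [18]. Lynch, Segala and Vaandrager [19] show that they characterize the precongruence induced by trace distributions. That observation is a whole distribution on traces, whereas ours is the supremum of one probability. Jonsson and Yi [20] and Deng et al. [5, 6] characterize may testing by simulation for first-order processes. The results of Deng et al. cover finite and finitary processes.

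Convex separation is used in [21] to reduce vector-valued tests to scalar ones. Splitting a measure according to the largest of several functions is the idea behind Strassen's theorem on dilations [22]. Lemma 5.6 adapts these ideas to systems with infinitely many states and actions, by using errors and fixing a finite set of actions first.

## 7 Conclusion

Contextual refinement of higher-order concurrent probabilistic programs coincides with a step-indexed simulation over elementary actions. The simulation strictly contains Foxtrot's judgment, and every failure of refinement is witnessed by a finite test.

The simulation is not a separation logic, and it lacks Foxtrot's modular rules for invariants and ghost state. It would be useful to build weightings and finite action sets into such a logic. Must-termination, also left open in [1], is not addressed here. Our compiled tests discard unwanted schedules by diverging, which is harmless only for may-termination.
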